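\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\xb{{\mathbf{x}}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}

\begin{document}

\title[Unique sinks and decomposable clutters]{Unique sinks, decomposable clutters\\ and skeletons of a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An order on the generators of an equigenerated squarefree monomial ideal gives linear quotients exactly when each set of variables supports at most one local minimum. We use this criterion to give short proofs of two theorems of Bigdeli, Yazdan Pour and Zaare-Nahandi: the ideal associated to a decomposable clutter has linear quotients, and the $i$-skeleton of the simplex $\langle[n]\rangle$ is extendably shellable for $i\geq n-3$. Both proofs start from the definitions. In particular, the second needs neither Fr\"oberg's theorem nor Dirac's theorem.
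\end{abstract}
\maketitle

\section*{Introduction}

A shelling builds a simplicial complex one facet at a time, and Alexander duality turns it into an order of linear quotients for a monomial ideal. It is natural to ask which constructions produce such orders, and when a partial one can be completed. Simon \cite[Conjecture 4.2.1]{Simon} conjectured that completion is always possible in a skeleton of a simplex. Bj\"orner and Eriksson \cite{BE} proved this in dimension $2$, while Bolognini and Sentinelli \cite{BS} have recently given counterexamples in every dimension at least $3$.

Bigdeli, Yazdan Pour and Zaare-Nahandi \cite{BYZ} addressed both questions. They introduced decomposable clutters, which arise from complete clutters by gluing along cliques and by simplicial removals. Their main theorem \cite[Theorem 2.5]{BYZ} says that the associated ideals have linear quotients. Their other main result \cite[Corollary 3.8]{BYZ} settles Simon's conjecture for skeletons of $\langle[n]\rangle$ of dimension at least $n-3$. The earlier proofs known to us run as follows.
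\begin{itemize}
\item For gluing, \cite[Lemma 2.3]{BYZ} divides the sets lying in neither piece into a two-parameter family of blocks and compares pairs of generators in five cases. Further colon ideals are computed in \cite[Proposition 2.4]{BYZ}. Simplicial removals are handled by quoting \cite[Corollary 2.9]{BY}.
\item For skeletons, \cite{BYZ} passes to chordal $3$-uniform clutters, and then through linear resolutions and Fr\"oberg's theorem \cite{Fr} to chordal graphs.
\item Dochtermann \cite[Corollary 4.4]{Doc} independently found a simpler proof for skeletons, based on the description of chordal graphs by edge deletions in \cite{CGS}. Culbertson, Dochtermann, Guralnik and Stiller \cite{CDGS} extended the result to all shellable $i$-dimensional complexes on $i+3$ vertices. They show that the deletions create no long induced cycle, and they reprove Dirac's theorem \cite{Dirac} to obtain simplicial vertices.
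\end{itemize}

In this paper we prove both results of \cite{BYZ} in full, with two simplifications. For the first result, we fix a set of vertices and show that it has only one possible local minimum, or \emph{sink}. In the gluing step this sink can be written down, so the two-parameter blocks, the comparison of pairs and the colon computations disappear. For the second result, we show directly that simplicial vertices persist from one shelling step to the next. This one lemma replaces both the study of induced cycles and Dirac's theorem. We do not reprove the more general theorem of \cite{CDGS}.

Several ingredients are borrowed. The sink criterion is a known form of shellability, going back to Kalai's good orientations \cite{Kalai}; see also \cite{HM}. Listing first the sets that lie in neither piece is the plan of \cite{BYZ}. These sets are the bases of a matroid, and our treatment of them is an instance of the greedy principle behind the shellings of matroid complexes \cite{Bj}. Extending a shelling by an edge at a simplicial vertex also comes from \cite{BYZ}, and the reading of shelling steps as edge deletions is that of \cite{Doc}. We prove everything that we use from these sources.

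Section~\ref{prelim} contains the definitions and the sink criterion. The main theorem is proved in Section~\ref{dec} (Theorem~\ref{main}). Section~\ref{simon} treats skeletons (Theorem~\ref{skeleton}) and then recovers the statements of \cite{BYZ} that connect them with chordal clutters.

\section{Preliminaries}\label{prelim}

Let $\mathbb{K}$ be a field and $S=\mathbb{K}[x_1,\ldots,x_n]$. For $F\subseteq[n]$ write $\xb_F=\prod_{i\in F}x_i$ and $\bar F=[n]\setminus F$. A monomial ideal has \emph{linear quotients} with respect to an order $u_1,\ldots,u_m$ of its minimal monomial generators if $(u_1,\ldots,u_{j-1}):u_j$ is generated by variables for each $j\geq 2$. The zero ideal satisfies this vacuously.

\subsection{Simplicial complexes}
We write $\langle B_1,\ldots,B_m\rangle$ for the complex with facets $B_1,\ldots,B_m$. This order is a \emph{shelling} if, for each $j\geq2$, all facets of $\langle B_1,\ldots,B_{j-1}\rangle\cap\langle B_j\rangle$ have $|B_j|-1$ elements. A complex is \emph{extendably shellable} if every shelling formed by some of its facets is an initial segment of a shelling of the whole complex. For $0\leq i\leq n-1$, the \emph{skeleton} $\langle[n]\rangle^{(i)}$ has as facets all $(i+1)$-subsets of $[n]$.

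\subsection{Clutters}
A \emph{$d$-uniform clutter} $\C$ on a vertex set $V\subseteq[n]$ is a family of $d$-subsets of $V$, its \emph{circuits}. The remaining $d$-subsets of $V$ form the \emph{complement} $\bar\C$, and we put $I(\bar\C)=(\xb_F: F\in\bar\C)$. The clutter is \emph{complete} if $\bar\C=\varnothing$, and $\C_{n,d}$ denotes the complete clutter on $[n]$. A \emph{clique} is a subset of $V$ containing no member of $\bar\C$. For $V=[n]$, the sets $\bar F$ with $F\in\bar\C$ are the facets of $\Delta(\C)^\vee$, the Alexander dual of the complex of cliques.

\subsection{Simplicial subclutters and chordal clutters}
A $(d-1)$-subset $e$ of $V$ is \emph{simplicial} over $\C$ if
\[
N_\C[e]=e\cup\{v\in V: e\cup\{v\}\in\C\}
\]
is a clique. For $d=2$ this is the usual notion of a simplicial vertex of a graph. A \emph{simplicial removal} discards some of the circuits containing one simplicial set, and keeps the vertex set. A proper subfamily of $\C$ reached by finitely many such removals is a \emph{simplicial subclutter} of $\C$; see \cite[Definition 2.1]{BY}.

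Discarding all circuits that contain $e$ gives the clutter $\C\setminus e$. A sequence $e_1,\ldots,e_t$ is \emph{simplicial} in $\C$ if each $e_j$ is simplicial over $\C\setminus e_1\setminus\cdots\setminus e_{j-1}$. The clutter is \emph{chordal} if some simplicial sequence discards all its circuits. A $(d-1)$-set lying in no remaining circuit is simplicial and discards nothing, so such terms may be inserted or omitted freely.

\subsection{Good orders}
Two sets of equal size \emph{differ by a swap} if one is obtained from the other by replacing one element.

\begin{defn}
Let $F_1,\ldots,F_m$ be distinct subsets of $[n]$ of equal size, and let $W\subseteq[n]$. A member $F_j\subseteq W$ is a \emph{sink} of $W$ if no earlier member contained in $W$ differs from $F_j$ by a swap. The order is \emph{good} if every $W$ has at most one sink.
\end{defn}

The first member contained in $W$ is always a sink of $W$, so in a good order it is the only one. Every order on sets of size at most $1$ is good.

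\begin{lem}\label{criterion}
For $F_1,\ldots,F_m$ as above, the following are equivalent:
\begin{itemize}
\item[\rm(i)] the order is good;
\item[\rm(ii)] $(\xb_{F_1},\ldots,\xb_{F_m})$ has linear quotients in this order;
\item[\rm(iii)] $\bar F_1,\ldots,\bar F_m$ is a shelling.
\end{itemize}
\end{lem}

\begin{proof}
The $j$-th colon ideal in (ii) is generated by the monomials $\xb_{F_i\setminus F_j}$ with $i<j$. The $j$-th intersection in (iii) is generated by the faces $\bar F_j\setminus(F_i\setminus F_j)$ with $i<j$. So both conditions say that for all $i<j$ there is $l<j$ such that $F_l\setminus F_j$ is a one-element subset of $F_i$. In other words, $F_j$ is not a sink of $F_i\cup F_j$ for any $i<j$. Equivalently, $F_j$ is not a sink of any set containing an earlier member, and this is (i).
\end{proof}

\section{Linear quotients of decomposable clutters}\label{dec}

In this section we show that both operations in the following definition preserve the existence of a good order on the complement.

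\begin{defn}[{\cite[Definition 2.1]{BYZ}}]
The \emph{decomposable} $d$-uniform clutters form the smallest class that contains
\begin{itemize}
\item[(i)] all complete $d$-uniform clutters;
\item[(ii)] the clutter $\C_1\cup\C_2$ on $V_1\cup V_2$, whenever $\C_1,\C_2$ are members with incomparable vertex sets $V_1,V_2$ and $V_1\cap V_2$ is a clique of each;
\item[(iii)] all simplicial subclutters of its members.
\end{itemize}
\end{defn}

\begin{lem}\label{removal}
Let $e$ be simplicial over $\C$, and let $A$ be a set of circuits containing $e$. A good order of $\bar\C$, followed by the members of $A$ in any order, is good.
\end{lem}

\begin{proof}
A set $W$ has at most one sink in $\bar\C$, because such sinks are sinks for the old order. Suppose that $W$ has a sink $F\in A$. For each vertex $v\in W\setminus F$, the set $e\cup\{v\}$ differs from $F$ by a swap, so it is not in $\bar\C$. Thus all vertices of $\C$ in $W$ lie in the clique $N_\C[e]$, and $W$ contains no member of $\bar\C$. Since any two members of $A$ differ by a swap, $F$ is the only sink of $W$.
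\end{proof}

\begin{prop}\label{gluing}
Let $\C_1,\C_2$ be $d$-uniform clutters on $V_1,V_2$, where $V_1\cap V_2$ is a clique of each, and let $\C=\C_1\cup\C_2$ on $V_1\cup V_2$. If $\bar\C_1$ and $\bar\C_2$ have good orders, then so does $\bar\C$.
\end{prop}

\begin{proof}
We may assume $d\geq2$. By the clique hypothesis, the members of $\bar\C$ inside $V_i$ are exactly those of $\bar\C_i$, and none lies in $V_1\cap V_2$. The other members of $\bar\C$ are all the $d$-subsets of $V_1\cup V_2$ lying in neither $V_1$ nor $V_2$. Call these \emph{crossing}. List the crossing sets by increasing sum of their elements, breaking ties arbitrarily. Then list $\bar\C_1$ and $\bar\C_2$ in their good orders.

Let $W\subseteq V_1\cup V_2$. If $W$ lies in $V_1$ or in $V_2$, it has at most one sink by hypothesis. Otherwise put
\[
a=\min(W\setminus V_2),\qquad b=\min(W\setminus V_1),
\]
and let $F$ be a sink of $W$. If $F\subseteq V_1$, then keeping one vertex of $F\setminus V_2$ and swapping another vertex of $F$ for $b$ gives a crossing set, which is earlier. So $F\nsubseteq V_1$, and by symmetry $F$ is crossing. If $a\notin F$, swapping a vertex of $F\setminus V_2$ for $a$ gives a crossing set of smaller sum. So $a\in F$, and likewise $b\in F$. Any swap in $W$ that keeps $a$ and $b$ gives a crossing set, and therefore cannot lower the sum. Hence $F$ consists of $a$, $b$ and the $d-2$ smallest elements of $W\setminus\{a,b\}$. In particular, $F$ is unique.
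\end{proof}

\begin{thm}\label{main}
If $\C$ is a decomposable clutter on $[n]$, then $I(\bar\C)$ has linear quotients and $\Delta(\C)^\vee$ is shellable.
\end{thm}

\begin{proof}
The complement of a complete clutter is empty, and the empty order is good. By Lemma~\ref{removal}, Proposition~\ref{gluing} and induction on the construction of $\C$, the family $\bar\C$ has a good order. Apply Lemma~\ref{criterion}.
\end{proof}

An ideal generated in one degree and having linear quotients has a linear resolution \cite[Proposition 8.2.1]{HH}. Hence $I(\bar\C)$, if non-zero, has a linear resolution over every field.

\begin{ex}
Glue $\C_1=\{123,124,134\}$ on $\{1,2,3,4\}$ to $\C_2=\{345\}$ on $\{3,4,5\}$. The proof of Proposition~\ref{gluing} gives the order
\[
125,\quad 135,\quad 145,\quad 235,\quad 245,\quad 234,
\]
in which only the last set is not crossing. For $W=\{2,3,4,5\}$ we have $a=2$ and $b=5$, and the sink is $235$.
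\end{ex}

\section{Simon's conjecture in high dimensions and chordality}\label{simon}

In this section we complete partial shellings of $\langle[n]\rangle^{(n-3)}$ by finding simplicial vertices. Call a graph \emph{eliminable} if each of its non-empty induced subgraphs has a simplicial vertex. By Dirac's theorem these are the graphs with no induced cycle of length greater than $3$, and in that language the next lemma is known; see \cite[Theorem 8]{CGS} and \cite[Section 3]{CDGS}. Proving it directly makes that translation unnecessary.

\begin{lem}\label{edge}
Let $G$ be an eliminable graph and $\{a,b\}$ an edge such that the set $U$ of common neighbors of $a$ and $b$ is a clique. Then the graph $G'$ obtained by deleting this edge is eliminable.
\end{lem}

\begin{proof}
The set $M=U\cup\{a,b\}$ is a clique, and it contains every clique through $a$ and $b$. We show, by induction on the number of vertices, that $G$ has a simplicial vertex $x\notin U$. Let $s$ be a simplicial vertex of $G$. We may assume $s\in U$, so that $N_G[s]\subseteq M$. By induction, $G-s$ has a simplicial vertex $x\notin U$. If $x$ is not adjacent to $s$, it is simplicial in $G$. Otherwise $x\in M\setminus U=\{a,b\}$. Then $N_{G-s}[x]$ is a clique through $a$ and $b$, so $N_G[x]\subseteq M$, and again $x$ is simplicial in $G$.

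Since $x\notin U$, the set $N_{G'}[x]$ does not contain both $a$ and $b$, so $x$ remains simplicial in $G'$. The same argument applies to every induced subgraph containing $a$ and $b$, and the other induced subgraphs are unaffected by the deletion.
\end{proof}

\begin{thm}\label{skeleton}
The skeleton $\langle[n]\rangle^{(i)}$ is extendably shellable whenever $i\geq n-3$.
\end{thm}

\begin{proof}
The complements of the facets have size $k=n-1-i\leq2$. By Lemma~\ref{criterion}, it suffices to show that a good sequence $e_1,\ldots,e_t$ of $k$-sets which omits some $k$-set can be prolonged. This is clear for $k\leq1$.

Let $k=2$, and let $G_j$ be the complete graph on $[n]$ with the edges $e_1,\ldots,e_j$ deleted. Suppose that $e_j=\{a,b\}$ and that $u,v$ are distinct common neighbors of $a$ and $b$ in $G_{j-1}$. Then $e_j$ is a sink of $\{a,b,u,v\}$, so it is the first member contained in this set. Hence $\{u,v\}$ is an edge of $G_{j-1}$. Thus Lemma~\ref{edge} applies at each step, and since $G_0$ is eliminable, so is $G_t$.

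The graph $G_t$ has an edge, so the subgraph induced on its non-isolated vertices has a simplicial vertex $x$. This vertex is also simplicial in $G_t$. By Lemma~\ref{removal}, appending any edge of $G_t$ at $x$ gives a longer good sequence.
\end{proof}

Both main results are now proved. For completeness, we recover the link with chordal clutters given in \cite[Proposition 3.5, Corollaries 3.7 and 3.8(i)]{BYZ}. The first part of the next proof is an observation of \cite[Remark 2.2(ii)]{NZ}, phrased in terms of sinks.

\begin{prop}\label{chordal}
Let $1\leq d\leq n$. Then $\langle[n]\rangle^{(n-d)}$ is extendably shellable if and only if $\C_{n,d}\setminus e_1\setminus\cdots\setminus e_t$ is chordal for every simplicial sequence $e_1,\ldots,e_t$ in $\C_{n,d}$.
\end{prop}

\begin{proof}
Repeated terms discard nothing, so we consider only sequences $e_1,\ldots,e_t$ of distinct $(d-1)$-sets. Let $\D_j$ consist of the $d$-sets containing none of $e_1,\ldots,e_j$, and put $N_j=N_{\D_{j-1}}[e_j]$. Then $e_j$ is a sink of $W$ exactly when $e_j\subseteq W\subseteq N_j$. So the sequence is good if and only if no $N_j$ contains a term earlier than $e_j$. This holds if and only if each $N_j$ is a clique of $\D_{j-1}$, since a set containing two terms has at least $d$ elements. Thus the good sequences are the simplicial ones.

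By the definition of chordality and the sentence following it, a simplicial sequence extends to one listing all $(d-1)$-sets if and only if $\D_t$ is chordal. Lemma~\ref{criterion} finishes the proof.
\end{proof}

\begin{cor}
Let $1\leq d\leq n$.
\begin{itemize}
\item[\rm(i)] If $d\leq3$, every simplicial sequence in $\C_{n,d}$ leaves a chordal clutter.
\item[\rm(ii)] If all decomposable $d$-uniform clutters are chordal, then $\langle[n]\rangle^{(n-d)}$ is extendably shellable.
\end{itemize}
\end{cor}

\begin{proof}
Apply Proposition~\ref{chordal}. For (i) use Theorem~\ref{skeleton}. For (ii) note that the clutter left by a simplicial sequence in $\C_{n,d}$ is decomposable.
\end{proof}

\end{document}
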